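\documentclass[11pt]{article}
\usepackage{fullpage,natbib,amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmin}{arg\,min}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cY{\mathcal{Y}}
\def\one{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\def\SO{{\bf SO}}
\def\pen{\mathrm{pen}}
\allowdisplaybreaks

\title{The Sample Complexity of Risk-Averse\\ Stochastic Composition Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider minimizing a risk measure of a convex random loss. This is a stochastic composition problem whose outer function need not be smooth, Lipschitz, or a function of finitely many expectations. We determine its dimension-free minimax rate, up to logarithmic factors, for every law-invariant coherent risk measure and every bound on the tails of the loss. For losses in $[0,1]$, the best error achievable from $K$ samples is the largest risk of a $[0,1]$-valued random variable with second moment at most $1/K$. A single method, the quantile-tracking proximal gradient (QT-PG) method, attains all of these rates with one sample per iteration. It follows that minimizing a coherent risk measure in any dimension is no harder, up to logarithms, than evaluating it at one point. We extend the results to convex risk measures of bounded losses and apply them to distributionally robust optimization.
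\end{abstract}

\section{Introduction}

Stochastic gradient methods minimize the mean of a bounded Lipschitz convex loss at the rate $K^{-1/2}$ in every dimension. This is also the rate at which a single mean can be estimated, so optimization costs no more than evaluation. Stochastic composition optimization asks what remains of this fact when the objective depends nonlinearly on the distribution of the data. \citet{wang2016} studied objectives of the form $\E_vf_v(\E_wg_w(x))+R(x)$, with risk-averse learning as one of their two motivating applications. They identified cases in which composition is no harder than expectation minimization.

In this paper we settle the corresponding question for risk-averse learning. We study the problem
\begin{equation}\label{eq:main}
\min_{x\in\R^d}\quad H(x):=\rho\big(\ell_w(x)\big)+R(x),
\end{equation}
where $\ell_w$ is a nonnegative convex loss, $w$ is a random variable with unknown distribution, and $R$ is a closed convex penalty. The functional $\rho$ is a known law-invariant risk measure. Problem \eqref{eq:main} is a composition in which the inner expectation is the distribution of the loss and the outer function is $\rho$.

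We describe the tails of the loss and of its gradient by a nonincreasing function $Q:(0,1]\to(0,\infty)$, where the level $Q(u)$ is exceeded with probability at most $u$. Thus $Q\equiv1$ describes bounded losses and $Q(u)=u^{-1/m}$ describes polynomial tails. Regarding functions on $(0,1]$ as random variables, define the {\it modulus}
\begin{equation}\label{eq:modulus}
\omega(\delta):=\sup\big\{\rho(QW):\ 0\le W\le1,\ \E W^2\le\delta^2\big\}.
\end{equation}
Our main result is that, for each coherent $\rho$ and each $Q$, the minimax error after $K$ samples is $\omega(K^{-1/2})$ up to logarithmic factors.

\subsection{Motivating Examples}

The first example is the {\it mean--upper-semideviation} of order $k\ge1$,
\[
\rho(Z)=\E Z+c\,\big(\E(Z-\E Z)_+^k\big)^{1/k},\qquad 0<c\le1 .
\]
It is a composition of three layers and is convex as a whole. For $k>1$, however, its outer layer is concave and is not Lipschitz. An analysis that treats the layers separately cannot use the convexity of the objective.

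The second example is {\it distributionally robust learning}, where
\begin{equation}\label{eq:dro}
\rho(Z)=\sup\big\{\E[qZ]:\ q\ge0,\ \E q=1,\ \E\varphi(q)\le r\big\}
\end{equation}
for a convex function $\varphi$ with $\varphi(1)=0$. The worst-case weights $q$ can be unbounded, and they depend on the whole distribution of the loss. Other examples include the conditional value-at-risk (CVaR), spectral risk measures, expectiles, and arbitrary suprema of these. Many of them involve infinitely many expectations.

\subsection{Related Works and Contributions}

Stochastic compositional gradient methods were analyzed by \citet{wang2017} and accelerated by \citet{wang2016}, who obtained the rate $K^{-4/9}$ for smooth nonconvex problems. \citet{ghadimi2020} and \citet{chen2021} improved it to $K^{-1/2}$. \citet{zhanglan} gave optimal methods for nested problems under layerwise convexity and monotonicity conditions. Recent treatments of multilevel and conditional compositions include \citet{jiang2026} and \citet{sen2026}. These works impose regularity on each layer.

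For risk measures, \citet{dentcheva2017} proved central limit theorems for composite risk functionals, and \citet{bartl2023} proved finite-sample bounds for plug-in estimation. \citet{duchi2021} found the minimax rates for Cressie--Read divergence balls; their upper bounds use covering numbers and so depend on the dimension. \citet{mehta2023} studied stochastic methods for spectral risk measures.

The closest works give dimension-free bounds for particular families. \citet{levy2020} obtained nearly optimal complexities for CVaR and for a $\chi^2$ penalty. For the $\chi^2$ ball they obtained $\tilde O(\epsilon^{-3})$ samples, against a lower bound of order $\epsilon^{-2}$. \citet{jia2024} obtained nearly matching bounds for the mean--semideviation. We are not aware of an earlier characterization that applies to an arbitrary risk measure. Describing a minimax rate by a modulus of continuity is in the spirit of \citet{donoho1991}.

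Our contributions are the following.
\begin{enumerate}
\item We give one single-sample algorithm for all law-invariant coherent risk measures. Its error is $O(\log K)\,\omega(K^{-1/2})$ for bounded losses and $O(\log^2K)\,\omega(K^{-1/2})$ for arbitrary tails, with universal constants.
\item We prove a lower bound of $\omega(K^{-1/2})/10$ for each individual risk measure and tail bound. It holds for all algorithms, including those that see each sampled loss function in full.
\item We show that minimization is at most a polylogarithmic factor harder than evaluation, and that this factor cannot be replaced by a constant.
\item For bounded losses, we extend the upper and lower bounds to convex risk measures that are not coherent.
\end{enumerate}

The algorithm builds on several known ideas. These are the variational formula for CVaR \citep{rockafellar2000}, the expression of stochastic dominance through CVaR constraints \citep{dentcheva2006}, and saddle-point stochastic approximation \citep{nemirovski2009}. We also use exponential weights on the increments of a monotone vector \citep{kotlowski2016} and the multiplicative update of \citet{cesabianchi2007}. Damping a multiplier quadratically to absorb large gradients appears in \citet{mahdavi2012}.

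\paragraph{Paper Organization.} Section 2 describes the oracle and the algorithm. Section 3 presents the upper and lower bounds. Section 4 computes the resulting rates in distributionally robust optimization. The proofs are in the supplemental materials.

\paragraph{Notations and Definitions.} We write $\|\cdot\|$ for the Euclidean norm and $\|Z\|_2=(\E Z^2)^{1/2}$. A function on $(0,1]$ is a random variable under Lebesgue measure. A vector $y\in\R^n$ is identified with the function equal to $y_j$ on the {\it block} $((j-1)/n,j/n]$. For $Z\ge0$, let $Z^\downarrow(u)=\inf\{t\ge0:\Pr(Z>t)\le u\}$. For integrable $Z$ and $\alpha\in(0,1]$, let
\[
I_\alpha(Z)=\max\{\E[\chi Z]:\ 0\le\chi\le1,\ \E\chi=\alpha\},
\]
so that $I_\alpha/\alpha$ is the CVaR at level $\alpha$. The functional $I_\alpha$ is law-invariant, monotone and sublinear, and it does not increase under conditional expectation. For $Z\ge0$,
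\begin{equation}\label{eq:cvar}
I_\alpha(Z)=\int_0^\alpha Z^\downarrow(u)\,du=\alpha Z^\downarrow(\alpha)+\E\big(Z-Z^\downarrow(\alpha)\big)_+ .
\end{equation}
A {\it convex risk measure} is a functional of the form
\begin{equation}\label{eq:kusuoka}
\rho(Z)=\sup_{\mu\in\mathcal P}\Big\{\int\frac{I_\alpha(Z)}{\alpha}\,\mu(d\alpha)-\pen(\mu)\Big\},
\end{equation}
where $\mathcal P$ is a nonempty set of probability measures on $(0,1]$ and $\pen:\mathcal P\to[0,\infty)$ has infimum $0$. It is {\it coherent} if $\pen\equiv0$.

This form involves no loss of generality. On the bounded random variables of a standard atomless probability space, every law-invariant, monotone, convex functional with $\rho(0)=0$ and $\rho(Z+c)=\rho(Z)+c$ can be written as \eqref{eq:kusuoka}. One can take $\pen\equiv0$ if it is positively homogeneous \citep{kusuoka2001,frittelli2005,jouini2006}. Conversely, \eqref{eq:kusuoka} has all of these properties, and $\rho(Z)\le\rho(Z')$ whenever $I_\alpha(Z)\le I_\alpha(Z')$ for all $\alpha$.

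\section{Algorithm}

The distribution of $w$ is accessed through a {\bf Sampling Oracle} (\SO):
\begin{itemize}
\item At a point $x$ of $X:=\operatorname{dom}R$, the \SO\ draws $w$ and returns the value $\ell_w(x)$ and a subgradient $\nabla\ell_w(x)$.
\end{itemize}

Fix a number $n$ of quantile levels. For $j=1,\dots,n$, let $\alpha_j=j/n$ and let $Q_j$ be the average of $Q$ on the $j$th block. Define
\[
L=1+\ln\frac{Q_1}{Q_n},\qquad \theta_j=LQ_j,\qquad e_j=\frac{\theta_j}{\sqrt j},\qquad
D_j=\frac1{\sqrt n}\sum_{i\le j}e_i,\qquad \Gamma_j(Z)=\frac{I_{\alpha_j}(Z)}{D_j}.
\]
Let $v^{(0)}=0$. For $1\le i\le n$, let $v^{(i)}\in\R^n$ have its first $i$ coordinates equal to $\theta_i$ and the others equal to zero. Put $\cY=\operatorname{conv}\{v^{(0)},\dots,v^{(n)}\}$. Vectors in $\cY$ are nonincreasing, so $\Gamma_j(y)=(nD_j)^{-1}\sum_{i\le j}y_i$ is linear on $\cY$. When $Q\equiv1$, we have $L=\theta_j=1$ and $D_j\asymp\sqrt{\alpha_j}$, and $\cY$ consists of all nonincreasing vectors in $[0,1]^n$.

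\begin{algorithm}[ht]
\caption{Quantile-Tracking Proximal Gradient (QT-PG)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE \SO, $K$, $n$, and a penalty parameter $M>0$.
\ENSURE $\bar x=\frac1K\sum_{k=1}^Kx_k$.
\STATE Set $\beta=1/(2\sqrt n)$ and $x_1\in\argmin R$. Let $p_1,p'_1,\nu_1$ be uniform on $\{0,\dots,n\}$.
\FOR{$k=1,\dots,K$}
\STATE Set $y_k=\sum_ip_{ki}v^{(i)}$ and $\eta_k=\sum_ip'_{ki}v^{(i)}$. Take a subgradient $\sigma_k$ of $\rho:\R^n\to\R$ at $y_k$.
\STATE Call the \SO\ to get $Z_k=\ell_{w_k}(x_k)$ and $g_k=\nabla\ell_{w_k}(x_k)$.
\STATE Set $G_{k0}=0$. For $j=1,\dots,n$, set $\kappa_{kj}=\|g_k\|^2+\theta_j^2$ and
\begin{gather*}
a_{kj}=\min\Big\{\frac1{D_j},\frac{(Z_k-\eta_{kj})_+}{\beta\kappa_{kj}}\Big\},\qquad
h_{kj}=a_{kj}(Z_k-\eta_{kj})-\frac\beta2\kappa_{kj}a_{kj}^2,\\
G_{kj}=\frac{\alpha_j\eta_{kj}}{D_j}+h_{kj}-\Gamma_j(y_k).
\end{gather*}
\STATE With $q_k=\sum_{j\ge1}\nu_{kj}a_{kj}$, take the proximal step
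\[
x_{k+1}=\operatorname{prox}_{\beta R/M}\big(x_k-\beta q_kg_k\big).
\]
\STATE With the linear functions on $\cY$
\[
\phi_k(v)=\frac{\la\sigma_k,v\ra}M-\sum_{j\ge1}\nu_{kj}\Gamma_j(v),\qquad
\phi'_k(v)=\sum_{j\ge1}\nu_{kj}\Big(\frac{\alpha_j}{D_j}-a_{kj}\Big)v_j,
\]
update the three probability vectors by
\[
p_{k+1,i}\propto p_{ki}\exp(-\beta\phi_k(v^{(i)})),\quad
p'_{k+1,i}\propto p'_{ki}\exp(-\beta\phi'_k(v^{(i)})),\quad
\nu_{k+1,j}\propto\nu_{kj}(1+\beta G_{kj}).
\]
\ENDFOR
\end{algorithmic}
\end{algorithm}

An iteration of Algorithm~\ref{alg} uses one sample, one proximal step and one subgradient of $\rho$. With prefix sums, the remaining work is $O(n+d)$.

The algorithm works with the reformulation
\[
\min_{x,\ y\in\cY}\ \rho(y)+R(x)\qquad\text{subject to}\qquad\Gamma_j(\ell_w(x))\le\Gamma_j(y),\quad j=1,\dots,n.
\]
The vector $y$ is a proposed quantile function for the loss, and $\rho$ is applied only to $y$. The noise thus enters only through the constraints, which are the same for every risk measure. The divisor $D_j$ is the noise level of the $j$th constraint, $M\nu_j$ is its multiplier, and $\eta_j$ is the threshold in \eqref{eq:cvar}.

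The difficulty is the size of the sample weights. For bounded losses, the natural weight $\one\{Z>\eta_j\}/D_j$ has second moment about $\Pr(Z>\eta_j)/\alpha_j$. This is of order one when $\eta_j$ is the correct quantile, but it can be as large as $n$ otherwise, and the correct quantile moves with $x_k$. The algorithm therefore uses the {\it damped} weight $a_{kj}$, which attains
\begin{equation}\label{eq:damp}
h_{kj}=\max_{0\le a\le1/D_j}\Big\{a(Z_k-\eta_{kj})-\frac\beta2\kappa_{kj}a^2\Big\}.
\end{equation}
The quadratic term cancels the squared gradients in the convergence analysis. It lowers each constraint by only $O(\beta)$, whatever the thresholds are. As a result we never need the thresholds to be accurate.

\section{Main Results}

Throughout, $K\ge2$, $\Lambda=\ln(K+1)$, and Algorithm~\ref{alg} is run with $n=\lfloor K/\Lambda\rfloor$. We make the following assumptions.

\begin{assumption}\label{a1}
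The function $R$ is proper, closed and convex, and its domain $X$ has diameter at most $1$. Problem \eqref{eq:main} has a minimizer $x^*$, with value $H^*$.
\end{assumption}

\begin{assumption}\label{a2}
The samples drawn by the \SO\ are independent copies of $w$. Each $\ell_w$ is convex and nonnegative on $X$.
\end{assumption}

\begin{assumption}\label{a3}
We have $\rho(Q)<\infty$, and for all $x\in X$ and $u\in(0,1]$,
\[
\Pr\big(\max\{\ell_w(x),\|\nabla\ell_w(x)\|\}>Q(u)\big)\le u .
\]
\end{assumption}

The unit diameter is a normalization. Since $\rho(Z)\ge\E Z$, the function $Q$ is integrable. No smoothness is assumed, and the loss need not have a density.

For given $\rho$ and $Q$, the {\it dimension-free minimax error} is
\[
\cM_K=\sup_{d,\,R}\ \inf_{\text{algorithms}}\ \sup_{\text{instances}}\ \E\big[H(\hat x)-H^*\big].
\]
Here an algorithm knows $\rho$, $Q$ and $R$, may be randomized, and returns $\hat x$ after $K$ calls to the \SO. The instances are those satisfying Assumptions \ref{a1}--\ref{a3}.

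Our first result is the upper bound. Its parameter $M$ is obtained from a single evaluation of $\rho$.

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $\rho$ be coherent and let Assumptions \ref{a1}--\ref{a3} hold. With $M=\sqrt n\,\rho(e)$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:upper}
\E\big[H(\bar x)-H^*\big]\le20\,L\,\omega\big(2\Lambda/\sqrt K\big).
\end{equation}
If $Q\equiv1$, the right side is at most $40\Lambda\,\omega(K^{-1/2})$. For any $Q$, the algorithm run with the tail bound $Q+\E Q$ has error at most $160\Lambda^2\omega(K^{-1/2})$.
\end{theorem}

Our second result shows that the modulus is the correct rate for each risk measure separately.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every coherent $\rho$ and every $Q$ with $\rho(Q)<\infty$, we have $\cM_K\ge\omega(K^{-1/2})/10$. This remains true if each call to the \SO\ reveals the entire function $\ell_w$. Hence
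\[
\frac1{10}\,\omega\big(K^{-1/2}\big)\ \le\ \cM_K\ \le\ 160\ln^2(K+1)\;\omega\big(K^{-1/2}\big).
\]
\end{theorem}

The third result compares minimization with evaluation and makes the modulus easy to compute. Let $\cE_K$ be the minimax expected absolute error in estimating $\rho(Z)$ from $K$ independent copies of $Z$, over all $Z\ge0$ with $Z^\downarrow\le Q$. Let $\Psi(p)=\rho(\one_{(0,p]})$ be the risk of a Bernoulli variable with mean $p$, and put
\[
r_K=\max\Big\{\rho\big(Q\one_{(0,1/K]}\big),\ \sup_{1/K\le p\le1}\frac{Q(p)\Psi(p)}{\sqrt{Kp}}\Big\}.
\]

\begin{theorem}[Minimization versus Evaluation]\label{thm:eval}
For every coherent $\rho$ and every $Q$ with $\rho(Q)<\infty$,
\[
r_K\le\omega(K^{-1/2})\le\Big(1+\sqrt{2\lceil\log_2K\rceil}\Big)r_K\qquad\text{and}\qquad\cE_K\ge r_K/20 .
\]
Consequently $\cM_K\le C\Lambda^{5/2}\cE_K$ for a universal constant $C$, and $\cM_K\le C\Lambda^{3/2}\cE_K$ if $Q\equiv1$.
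\end{theorem}

In particular, for bounded losses the rate is determined up to logarithms by the risk that $\rho$ assigns to biased coins.

Finally we drop coherence. For $0<c\le1$, let
\[
\Omega_c(\delta)=\sup\big\{\rho(Z)-\rho(Z'):\ 0\le Z,Z'\le c,\ \|Z-Z'\|_2\le\delta\big\}.
\]
If $\rho$ is coherent and $Q\equiv1$, then $\Omega_1=\omega$.

\begin{theorem}[Convex Risk Measures]\label{thm:convex}
Let $\rho$ be any convex risk measure and let $Q\equiv1$. Under Assumptions \ref{a1}--\ref{a3}, Algorithm~\ref{alg} with $M=\sqrt n\,\Omega_1(\|e\|_2)$ satisfies
\[
\E\big[H(\bar x)-H^*\big]\le20\,\Omega_1\big(2\Lambda/\sqrt K\big).
\]
Conversely, $\cM_K\ge\frac{1-c}{11}\,\Omega_c(K^{-1/2})$ for every $c\in(0,1)$.
\end{theorem}

The two bounds in Theorem~\ref{thm:convex} differ in the range of the loss as well as in the logarithm. The theorem covers the entropic risk measure and divergence penalties. It also covers the mean--variance objective $\E Z+\lambda\operatorname{Var}Z$ of \citet{wang2016} for $\lambda\le1/2$, which on $[0,1]$-valued losses agrees with a $\chi^2$ penalty.

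\paragraph{Remarks}
\begin{itemize}
\item Take $Q\equiv1$. If a coherent $\rho$ is Lipschitz in $L^2$, then $\omega(\delta)=O(\delta)$, and problem \eqref{eq:main} has the rate of expectation minimization up to a logarithm. The number of layers needed to write $\rho$ as a composition plays no role, and neither does their smoothness or convexity. If instead $\omega(\delta)\asymp\delta^s$ with $s<1$, the composition is polynomially harder for every algorithm.
\item The comparison in Theorem~\ref{thm:eval} needs some logarithmic factor. Take $Q\equiv1$ and the spectral risk measure $\rho(Z)=\int_0^1\sqrt{\Pr(Z>t)}\,dt=\int_0^1Z^\downarrow(u)\,du/(2\sqrt u)$. An empirical frequency $\hat p$ satisfies $\E|\sqrt{\hat p}-\sqrt p|\le K^{-1/2}$, so $\cE_K\le K^{-1/2}$. On the other hand, the choice $W(u)=\min\{1,(Ku)^{-1/2}\}/\sqrt{1+\ln K}$ in \eqref{eq:modulus} gives $\cM_K\ge\frac1{20}\sqrt{(1+\ln K)/K}$.
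\end{itemize}

\section{Application to Distributionally Robust Optimization}

For the robust objective \eqref{eq:dro}, $\Psi(p)$ is the largest probability that the adversary can assign to an event of probability $p$. By Jensen's inequality, for $0<p<1$,
\[
\Psi(p)=\sup\Big\{t\in[0,1]:\ p\,\varphi\Big(\frac tp\Big)+(1-p)\,\varphi\Big(\frac{1-t}{1-p}\Big)\le r\Big\}.
\]
For bounded losses, Theorem~\ref{thm:eval} reduces the minimax rate of any divergence ball to this scalar problem. We work out three cases.

\paragraph{The $\chi^2$ ball.} Let $\varphi(q)=(q-1)^2$ and $Q\equiv1$. Since $\|q\|_2\le\sqrt{1+r}$, we have $\omega(\delta)\le\min\{1,\delta\sqrt{1+r}\}$. Equality holds: take $q=(1+r)\one_E$ with $\Pr(E)=1/(1+r)$, and take $W$ to be a multiple of $\one_E$. Hence QT-PG reaches accuracy $\epsilon\le1/2$ with
\[
O\Big(\frac{1+r}{\epsilon^2}\log^2\frac{1+r}\epsilon\Big)
\]
samples, and order $(1+r)/\epsilon^2$ samples are necessary for $\epsilon<1/10$. Up to logarithms, this closes the gap between $\epsilon^{-3}$ and $\epsilon^{-2}$ in \citet{levy2020}.

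\paragraph{The Kullback--Leibler ball.} Let $\varphi(q)=q\ln q$ and $Q\equiv1$. Convexity of the divergence gives $\Psi(p)\ge\min\{1,r/\ln(1/p)\}$. The bound $\rho(W)\le(r+\ln\E\exp(\lambda W))/\lambda$ with $\lambda=\ln(1/\delta)$ gives $\omega(\delta)\le(r+\ln2)/\ln(1/\delta)$. For fixed $r>0$, \eqref{eq:upper} and Theorem~\ref{thm:lower} therefore match up to constants, and $\cM_K\asymp1/\ln K$.

\paragraph{Heavy tails.} Let $Q(u)=u^{-1/m}$, where $m=\infty$ is the bounded case. Suppose that $\Psi(p)\asymp p^s$ with $s>1/m$. Summing over dyadic intervals gives $\rho(Q\one_{(0,p]})\asymp p^{s-1/m}$. Hence, up to logarithms,
\[
\cM_K\asymp K^{-\min\{1/2,\ s-1/m\}} .
\]
Table~\ref{tab} lists some instances. Its first row includes the classical heavy-tailed rate for the mean \citep{nemirovski1983}. Its third row with $m=\infty$ shows that the exponent of \citet{duchi2021} is attained with no dependence on the dimension.

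\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Risk measure & $\Psi(p)$ & Minimax error\\
\midrule
Mean; CVaR at a fixed level & $\asymp p$ & $K^{-\min\{1/2,\,1-1/m\}}$\\
$\chi^2$ ball & $\asymp p^{1/2}$ & $K^{-(1/2-1/m)}$\\
Cressie--Read ball, $\varphi(q)=q^k-1$, $k>1$ & $\asymp p^{1-1/k}$ & $K^{-\min\{1/2,\,1-1/k-1/m\}}$\\
Mean--semideviation of order $k$ & $\asymp p^{1/k}$ & $K^{-\min\{1/2,\,1/k-1/m\}}$\\
\bottomrule
\end{tabular}
\caption{Dimension-free rates, up to logarithms, for the tail bound $Q(u)=u^{-1/m}$. Each row applies when $s>1/m$.}\label{tab}
\end{table}

\section{Conclusion}

The sample complexity of minimizing a law-invariant coherent risk measure of a convex loss is governed by a single modulus. One stochastic proximal gradient method attains it, up to logarithms, for all such risk measures and all tail bounds. We do not know whether the logarithms in Theorem~\ref{thm:upper} can be removed. It also remains to characterize the rates for strongly convex losses and for risk measures of vector-valued losses.

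\newpage
\begin{center}\Large Supplemental Materials\end{center}

We write $\E_k$ for expectation given $w_1,\dots,w_{k-1}$. The iterates $x_k,y_k,\eta_k,\nu_k$ and the subgradient $\sigma_k$ are determined by these samples. In expressions such as $\Gamma_j(\ell_w(x_k))$, the point $x_k$ is held fixed and $w$ is a fresh sample. The choice $n=\lfloor K/\Lambda\rfloor$ gives
\begin{equation}\label{eq:n}
1\le\Lambda\le\frac Kn,\qquad\ln(n+1)\le\Lambda,\qquad
\delta_n:=\Big(\frac1n\sum_{i\le n}\frac1i\Big)^{1/2}\le\sqrt{\frac{2\Lambda}n}\le\frac{2\Lambda}{\sqrt K}.
\end{equation}

\begin{lemma}\label{lem:param}
(a) Every nonincreasing vector $y$ with $0\le y_j\le Q_j$ for all $j$ belongs to $\cY$.

(b) For all $j$ and all $y\in\cY$,
\[
\alpha_j\theta_j^2\le\frac1n\sum_{i\le j}\theta_i^2\le D_j^2,\qquad 0\le y_j\le\theta_j,\qquad 0\le\frac{\alpha_jy_j}{D_j}\le\Gamma_j(y)\le1 .
\]
\end{lemma}

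\begin{proof}
(a) Put $y_{n+1}=0$. Then $y=\sum_{i\ge1}\theta_i^{-1}(y_i-y_{i+1})v^{(i)}$, and the coefficients are nonnegative. Summation by parts gives
\[
\sum_{i\ge1}\frac{y_i-y_{i+1}}{Q_i}=\frac{y_1}{Q_1}+\sum_{i\ge2}y_i\Big(\frac1{Q_i}-\frac1{Q_{i-1}}\Big)\le1+\sum_{i\ge2}\Big(1-\frac{Q_i}{Q_{i-1}}\Big)\le1+\ln\frac{Q_1}{Q_n}=L .
\]
So the coefficients sum to at most one, and the remaining weight goes to $v^{(0)}$.

(b) Since $e$ is nonincreasing, $ie_i\le\sum_{l\le j}e_l$ for $i\le j$. Hence $\sum_{i\le j}\theta_i^2=\sum_{i\le j}ie_i^2\le nD_j^2$. The bound $y_j\le\theta_j$ holds at every vertex of $\cY$. Finally, $\alpha_jy_j\le\frac1n\sum_{i\le j}y_i\le\frac1n\sum_{i\le j}\theta_i\le D_j$.
\end{proof}

By \eqref{eq:damp} we have $h_{kj}\ge0$, so Lemma~\ref{lem:param} gives $G_{kj}\ge-1$. Since $\beta\le1/2$, the update of $\nu_k$ is well defined. Every subgradient of $\rho$ on $\R^n$ is a probability vector, because $\rho$ is monotone and $\rho(y+c)=\rho(y)+c$. We will choose $M$ so that
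\begin{equation}\label{eq:M}
\la\sigma_k,v^{(i)}\ra\le M\qquad\text{for all }k\text{ and }i.
\end{equation}

\begin{lemma}\label{lem:primal}
Under Assumptions \ref{a1}--\ref{a3} and condition \eqref{eq:M},
\[
\E\sum_{k=1}^K\Big[\frac{\rho(y_k)+R(x_k)-H^*}M+\la\nu_k,G_k\ra\Big]\le\frac{1/2+2\Lambda}\beta+\beta K .
\]
\end{lemma}

\begin{proof}
Let $Z^*=\ell_w(x^*)$ and $Z_k^*=\ell_{w_k}(x^*)$. Let $\eta_j^*=(Z^*)^\downarrow(\alpha_j)$, and let $y^*_j$ be the average of $(Z^*)^\downarrow$ on the $j$th block. Both $\eta^*$ and $y^*$ lie in $\cY$ by Assumption~\ref{a3} and Lemma~\ref{lem:param}(a). As $y^*$ is a conditional expectation of $(Z^*)^\downarrow$, we have $\rho(y^*)+R(x^*)\le H^*$. Put $G_{k0}^*=0$ and
\[
G^*_{kj}=\frac{\alpha_j\eta_j^*+(Z_k^*-\eta_j^*)_+}{D_j}-\Gamma_j(y^*).
\]
By \eqref{eq:cvar}, $\E_kG_{kj}^*=0$, and therefore $\E\la\nu_k,G_k^*\ra=0$.

Since $0\le a_{kj}\le1/D_j$, we have $(Z_k^*-\eta_j^*)_+/D_j\ge a_{kj}(Z_k^*-\eta_j^*)$. Thus
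\[
G_{kj}-G_{kj}^*\le a_{kj}(Z_k-Z_k^*)+\Big(\frac{\alpha_j}{D_j}-a_{kj}\Big)(\eta_{kj}-\eta_j^*)-\Gamma_j(y_k)+\Gamma_j(y^*)-\frac\beta2\kappa_{kj}a_{kj}^2 .
\]
Let $A_k=\sum_{j\ge1}\nu_{kj}\kappa_{kj}a_{kj}^2$. Average the last inequality with the weights $\nu_{kj}$, and use the convexity of $\ell_{w_k}$ and of $\rho$. This gives
\begin{align}
&\frac{\rho(y_k)+R(x_k)-H^*}M+\la\nu_k,G_k-G_k^*\ra\notag\\
&\quad\le\Big[q_k\la g_k,x_k-x^*\ra+\frac{R(x_k)-R(x^*)}M\Big]+\big[\phi_k(y_k)-\phi_k(y^*)\big]+\big[\phi'_k(\eta_k)-\phi'_k(\eta^*)\big]-\frac\beta2A_k.\label{eq:split}
\end{align}
We bound the sum over $k$ of each bracket.

The optimality condition of the proximal step and Young's inequality give
\[
q_k\la g_k,x_k-x^*\ra+\frac{R(x_{k+1})-R(x^*)}M\le\frac{\|x_k-x^*\|^2-\|x_{k+1}-x^*\|^2}{2\beta}+\frac\beta2q_k^2\|g_k\|^2 .
\]
Because $x_1$ minimizes $R$, we have $\sum_kR(x_k)\le\sum_kR(x_{k+1})$. So the first bracket sums to at most $\frac1{2\beta}+\frac\beta2\sum_kq_k^2\|g_k\|^2$.

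For the second bracket, Hoeffding's lemma gives
\[
\ln\sum_ip_{ki}\exp(-\beta\phi_k(v^{(i)}))\le-\beta\phi_k(y_k)+\frac{\beta^2}2\max_i\phi_k(v^{(i)})^2 .
\]
The left sides sum to at least $-\ln(n+1)-\beta\min_i\sum_k\phi_k(v^{(i)})$. Since $y^*\in\cY$, the second bracket sums to at most $\Lambda/\beta+\frac\beta2\sum_k\max_i\phi_k(v^{(i)})^2$. The same bound holds for the third bracket with $\phi'_k$ in place of $\phi_k$.

Each of $\phi_k(v^{(i)})$ and $\phi'_k(v^{(i)})$ is a difference of two nonnegative terms. By \eqref{eq:M} and Lemma~\ref{lem:param}(b),
\[
|\phi_k(v^{(i)})|\le1,\qquad|\phi_k'(v^{(i)})|\le\max\Big\{1,\sum_{j\ge1}\nu_{kj}a_{kj}\theta_j\Big\}.
\]
Jensen's inequality now yields
\[
q_k^2\|g_k\|^2+\max_i\phi_k(v^{(i)})^2+\max_i\phi_k'(v^{(i)})^2\le2+\sum_{j\ge1}\nu_{kj}a_{kj}^2\big(\|g_k\|^2+\theta_j^2\big)=2+A_k .
\]
When \eqref{eq:split} is summed over $k$, the terms $A_k$ cancel. Taking expectations proves the lemma.
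\end{proof}

\begin{lemma}\label{lem:dual}
Let $\bar G_{k0}=0$ and $\bar G_{kj}=\Gamma_j(\ell_w(x_k))-\Gamma_j(y_k)$. Under Assumptions \ref{a2} and \ref{a3},
\[
\E\max_{0\le j\le n}\sum_{k=1}^K\bar G_{kj}\le\E\sum_{k=1}^K\la\nu_k,G_k\ra+\frac{2\Lambda}\beta+16\beta K .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
\E_k\frac1{1+\beta G_{kj}}\le\exp\big(-\beta\bar G_{kj}+16\beta^2\big).
\end{equation}
This is clear for $j=0$. Fix $j\ge1$, condition on the past, and drop the index $k$. Let $\Theta=\max\{Z,\|g\|\}$, so that $\Theta^\downarrow\le Q$. Choose $\chi\in[0,1]$ with $\E\chi=\alpha_j$ and $\E[\chi Z]=I_{\alpha_j}(Z)$, and put $\chi'=\chi\one\{\Theta\le\theta_1\}$.

Since $\theta_1\ge Q(1/n)$, the event $\Theta>\theta_1$ has probability at most $1/n$. Using $D_j\ge\theta_1/\sqrt n$, we get
\begin{equation}\label{eq:trunc}
\E[\chi'Z]\ge I_{\alpha_j}(Z)-Q_1/n\ge I_{\alpha_j}(Z)-2\beta D_j .
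\end{equation}
On the $i$th block with $i\ge2$ we have $Q\le\theta_{i-1}$. So Lemma~\ref{lem:param}(b) gives
\begin{equation}\label{eq:second}
\E[\chi'\Theta^2]\le\int_0^{\alpha_j}\min\{Q,\theta_1\}^2\le\frac1n\Big(\theta_1^2+\sum_{i<j}\theta_i^2\Big)\le2D_j^2,\qquad\E[\chi'\kappa_j]\le3D_j^2 .
\end{equation}
Define $\tilde G=\alpha_j\eta_j/D_j-\Gamma_j(y)+\chi'h_j$. Then $-1\le\tilde G\le G_j$. By \eqref{eq:damp},
\[
\frac{Z-\eta_j}{D_j}-\frac{\beta\kappa_j}{2D_j^2}\le h_j\le\frac\Theta{D_j}.
\]
Combine these bounds with \eqref{eq:trunc}, \eqref{eq:second} and $\E[\chi'\eta_j]\le\alpha_j\eta_j$. The result is
\[
\E\tilde G\ge\bar G_j-\tfrac72\beta,\qquad\E\tilde G^2\le2+2\E[\chi'\Theta^2]/D_j^2\le6 .
\]
Since $1/(1+t)\le1-t+2t^2$ for $t\ge-1/2$,
\[
\E\frac1{1+\beta G_j}\le\E\frac1{1+\beta\tilde G}\le1-\beta\bar G_j+\tfrac72\beta^2+12\beta^2,
\]
which proves \eqref{eq:super}.

By \eqref{eq:super}, each product $N_j=\prod_k\exp(\beta\bar G_{kj}-16\beta^2)/(1+\beta G_{kj})$ has expectation at most one. Hence $\E\max_j\ln N_j\le\ln\E\sum_jN_j\le\Lambda$. Moreover, the update of $\nu_k$ and the inequality $\nu_{K+1,j}\le1$ give, for every $j$,
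\[
\sum_k\ln(1+\beta G_{kj})\le\ln(n+1)+\sum_k\ln\big(1+\beta\la\nu_k,G_k\ra\big)\le\Lambda+\beta\sum_k\la\nu_k,G_k\ra .
\]
Therefore $\beta\sum_k\bar G_{kj}\le\ln N_j+16\beta^2K+\Lambda+\beta\sum_k\la\nu_k,G_k\ra$. Take the maximum over $j$ and then the expectation.
\end{proof}

\begin{lemma}\label{lem:cert}
Let Assumptions \ref{a1}--\ref{a3} and condition \eqref{eq:M} hold. Put $\bar y=\frac1K\sum_ky_k$ and $\bar Z=\ell_w(\bar x)$, and let $z\in\R^n$ be the vector of block averages of $\bar Z^\downarrow$. Then $V=\max_{1\le j\le n}(\Gamma_j(\bar Z)-\Gamma_j(\bar y))_+$ satisfies
\begin{gather}
\E\big[\rho(\bar y)+R(\bar x)+MV\big]\le H^*+18M/\sqrt n,\label{eq:cert}\\
I_\alpha(z)\le I_\alpha\big(\bar y+V\sqrt n\,e\big)\qquad\text{for all }\alpha\in(0,1].\label{eq:dom}
\end{gather}
\end{lemma}

\begin{proof}
The function $x\mapsto\Gamma_j(\ell_w(x))$ is convex and $\Gamma_j$ is linear on $\cY$. So $KV\le\max_{0\le j\le n}\sum_k\bar G_{kj}$. Add Lemmas \ref{lem:primal} and \ref{lem:dual}, and use the convexity of $\rho$ and $R$. By \eqref{eq:n},
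\[
\E\Big[\frac{\rho(\bar y)+R(\bar x)-H^*}M+V\Big]\le\frac{1/2+4\Lambda}{\beta K}+17\beta\le\frac{9}{\sqrt n}+\frac{17}{2\sqrt n}.
\]
This proves \eqref{eq:cert}.

The vectors $z$, $\bar y$ and $e$ are nonincreasing. Also $I_{\alpha_j}(z)=I_{\alpha_j}(\bar Z)$ and $D_j=\sqrt n\,I_{\alpha_j}(e)$. So \eqref{eq:dom} holds at each $\alpha_j$ by the definition of $V$. Both sides tend to zero as $\alpha\to0$ and are affine in $\alpha$ on each block. Hence it holds for all $\alpha$.
\end{proof}

\begin{lemma}\label{lem:hard}
Suppose that $\rho$ is coherent with $\rho(Q)<\infty$, or that $Q\equiv1$. Let $B,S,W$ be nonnegative measurable functions on $(0,1]$ with $B+S\le Q$, $W\le1$ and $\|W\|_2\le K^{-1/2}$. Then
\[
\cM_K\ge\rho(B+SW/10)-\rho(B),
\]
even if the \SO\ reveals each sample $w$ in full.
\end{lemma}

\begin{proof}
In both cases $\rho(Z+\tau Q)\le\rho(Z)+\tau\rho(Q)$ for $\tau>0$. Fix $\tau>0$, and take $d$ so large that $\exp(-2d\tau^2)\le\min\{\tau,1/(100K)\}$. Let $R$ be the convex indicator of $X=[0,d^{-1/2}]^d$, which has diameter one.

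The instances are indexed by $b\in\{0,1\}^d$. A sample $w=(U,\zeta,\iota)$ is generated as follows. Draw $U$ uniformly from $(0,1]$. Obtain $\zeta\in\{0,1\}^d$ by flipping the bits of $b$ independently, each with probability $\lambda(U)=1/2-W(U)/4$. Set $\iota=1$ if $\|\zeta-b\|_1/d\le\lambda(U)+\tau$, and $\iota=0$ otherwise. By Hoeffding's inequality, $\Pr(\iota=0\mid U)\le\exp(-2d\tau^2)$. The loss is
\[
\ell_w(x)=B(U)+\iota\,S(U)\Big(\frac1d\big\|\sqrt d\,x-\zeta\big\|_1-\lambda(U)\Big)_+ .
\]
It is convex, it is $Q(U)$-Lipschitz, and on $X$ it takes values in $[0,Q(U)]$. The objective is then Lipschitz on the compact set $X$, so Assumptions \ref{a1}--\ref{a3} hold.

At $x=b/\sqrt d$ the loss is at most $B(U)+\tau Q(U)$. Hence $H^*\le\rho(B)+\tau\rho(Q)$. For $x\in X$, put $m(x)=\|\sqrt d\,x-b\|_1/d$. Given $U$, the expression inside the positive part has mean $(1-2\lambda(U))m(x)=W(U)m(x)/2$, and it is at most one. Therefore
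\[
\E[\ell_w(x)\mid U]\ge B(U)+S(U)W(U)m(x)/2-\tau Q(U).
\]
Since $\rho$ does not increase under conditional expectation,
\begin{equation}\label{eq:gap}
H(x)-H^*\ge\rho\big(B+SWm(x)/2\big)-\rho(B)-2\tau\rho(Q).
\end{equation}

We now use Assouad's argument \citep[Chapter 2]{tsybakov2009}. Let $b$ and $b'$ differ in one bit, and write $s=W(U)/2\le1/2$. The Kullback--Leibler divergence between the corresponding laws of $K$ copies of $(U,\zeta)$ is
\[
K\,\E\Big[s\ln\frac{1+s}{1-s}\Big]\le\frac83K\,\E s^2\le\frac23 .
\]
By Pinsker's inequality, their total variation distance is below $0.58$. Under either law, all $K$ values of $\iota$ equal one with probability at least $0.99$. So the laws of the full samples are within $0.6$ in total variation.

Let $b$ be uniformly distributed, and let $\hat x\in X$ be the output of any algorithm. The last bound gives $\E|\sqrt d\,\hat x_i-b_i|\ge(1-0.6)/2$ for each $i$, and so $\E m(\hat x)\ge1/5$. The right side of \eqref{eq:gap} is convex and nondecreasing in $m(x)$. By Jensen's inequality, the error averaged over $b$ is at least $\rho(B+SW/10)-\rho(B)-2\tau\rho(Q)$. Let $\tau\to0$.
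\end{proof}

\noindent{\bf Proof to Theorem~\ref{thm:upper}}
\begin{proof}
A coherent $\rho$ is sublinear and monotone, and $v^{(i)}\le\sqrt n\,e$ coordinatewise. Thus $\la\sigma_k,v^{(i)}\ra\le\rho(v^{(i)})\le M$, and \eqref{eq:M} holds. In the notation of Lemma~\ref{lem:cert}, inequality \eqref{eq:dom} gives $\rho(z)\le\rho(\bar y)+MV$.

Next we compare $\bar Z$ with $z$. For $\alpha$ in the $j$th block,
\[
I_\alpha(\bar Z)\le I_\alpha(z)+\int_{(j-1)/n}^\alpha Q\le I_\alpha(z)+I_\alpha\big(Q\one_{(0,1/n]}\big).
\]
By \eqref{eq:kusuoka} and \eqref{eq:modulus}, it follows that $\rho(\bar Z)\le\rho(z)+\omega(n^{-1/2})$. Together with \eqref{eq:cert}, this yields
\[
\E\big[H(\bar x)-H^*\big]\le\omega(n^{-1/2})+18\rho(e).
\]
Let $W$ equal $i^{-1/2}$ on the $i$th block, so that $\|W\|_2=\delta_n$. The vector $e/L$ consists of the block averages of $QW$. Hence $\rho(e)\le L\rho(QW)\le L\omega(\delta_n)$. Now \eqref{eq:upper} follows from \eqref{eq:n}.

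Homogeneity gives $\omega(t\delta)\le t\,\omega(\delta)$ for $t\ge1$. This proves the claim for $Q\equiv1$, where $L=1$.

Finally, let $\tilde Q=Q+\E Q$, which also satisfies Assumption~\ref{a3}. Its block averages obey $\tilde Q_1/\tilde Q_n\le n+1$, so its value of $L$ is at most $2\Lambda$. For $0\le W\le1$, Chebyshev's integral inequality for nonincreasing functions gives $\int_0^\alpha QW^\downarrow\ge(\E Q)\int_0^\alpha W^\downarrow$. Thus
\[
\rho(\tilde QW)\le\rho(QW)+(\E Q)\rho(W)\le\rho(QW)+\rho(QW^\downarrow),
\]
and the modulus for $\tilde Q$ is at most $2\omega$. Inequality \eqref{eq:upper} then bounds the error by $20\cdot2\Lambda\cdot2\cdot2\Lambda\,\omega(K^{-1/2})$.
\end{proof}

\noindent{\bf Proof to Theorem~\ref{thm:lower}}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $B=0$ and $S=Q$, and take the supremum over $W$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

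\noindent{\bf Proof to Theorem~\ref{thm:eval}}
\begin{proof}
The choices $W=\one_{(0,1/K]}$ and $W=\one_{(0,p]}/\sqrt{Kp}$ show that $r_K\le\omega(K^{-1/2})$.

For the reverse inequality, let $0\le W\le1$ with $\E W^2\le1/K$. The Hardy--Littlewood rearrangement inequality gives $I_\alpha(QW)\le I_\alpha(QW^\downarrow)$, so we may assume that $W$ is nonincreasing. Put $J=\lceil\log_2K\rceil$ and $p_l=2^l/K$ for $0\le l<J$. The set $(p_l,2p_l]\cap(0,1]$ has measure at most $p_l$, and $QW\le Q(p_l)W(p_l)$ on it. By sublinearity,
\[
\rho(QW)\le r_K+\sum_lQ(p_l)W(p_l)\Psi(p_l)\le r_K\Big(1+\sum_l\sqrt{Kp_l}\,W(p_l)\Big).
\]
Since $p_lW(p_l)^2\le2\int_{p_l/2}^{p_l}W^2$, the Cauchy--Schwarz inequality bounds the last sum by $\sqrt{2J}$.

For $\cE_K$ we use Le Cam's two-point bound. If two admissible laws have risks differing by $\Delta$, and their $K$-fold products are within total variation $t$, then $\cE_K\ge\Delta(1-t)/2$. The variables $0$ and $Q\one_{(0,1/K]}$ have $1-t\ge(1-1/K)^K\ge1/4$. Hence $\cE_K\ge\rho(Q\one_{(0,1/K]})/8$.

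Now fix $p\ge1/K$ and consider the admissible variables $Q(p)\one_{(0,\sin^2\vartheta]}$ for $0\le\vartheta\le\arcsin\sqrt p$. Divide this range of angles into $N=\lceil\pi\sqrt{Kp}\rceil\le5\sqrt{Kp}$ equal steps. Each step has length $s\le1/(2\sqrt K)$. Consecutive laws have Hellinger affinity $\cos s$, so $t\le(1-\cos^{2K}s)^{1/2}\le\sqrt K\,s\le1/2$. Some step changes the risk by at least $Q(p)\Psi(p)/N$. Therefore $\cE_K\ge Q(p)\Psi(p)/(20\sqrt{Kp})$.

The comparison of $\cM_K$ with $\cE_K$ now follows from Theorem~\ref{thm:upper}.
\end{proof}

\noindent{\bf Proof to Theorem~\ref{thm:convex}}
\begin{proof}
Here $\|e\|_2=\delta_n\ge n^{-1/2}$. Comparing constant variables shows that $\Omega_1(n^{-1/2})\ge n^{-1/2}$. So $M\ge1$, and \eqref{eq:M} holds because $\sigma_k$ is a probability vector. Dividing a segment into equal pieces shows that $\Omega_1(t\delta)\le(1+t)\Omega_1(\delta)$ for $t\ge0$.

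We use the following fact about weak majorization \citep[Chapter 2]{marshall2011}. If $z,y'\in\R^n$ are nonincreasing and nonnegative, and $\sum_{i\le j}z_i\le\sum_{i\le j}y'_i$ for all $j$, then $z\le Py'$ for some doubly stochastic matrix $P$. By \eqref{eq:dom}, it applies to $y'=\bar y+V\sqrt n\,e$.

Put $z'=\min\{z,P\bar y\}\in[0,1]^n$. A doubly stochastic matrix is an average of permutation matrices. Hence $\rho(z')\le\rho(P\bar y)\le\rho(\bar y)$ and $\|z-z'\|_2\le V\sqrt n\,\|Pe\|_2\le V\sqrt n\,\delta_n$. The oscillations of $\bar Z^\downarrow$ on the blocks sum to at most one, so $\|\bar Z^\downarrow-z\|_2\le n^{-1/2}$. It follows that
\[
\rho(\bar Z)\le\rho(\bar y)+\Omega_1(V\sqrt n\,\delta_n)+\Omega_1(n^{-1/2})\le\rho(\bar y)+MV+2\Omega_1(\delta_n).
\]
By \eqref{eq:cert}, the expected error is at most $20\Omega_1(\delta_n)$. The upper bound follows from \eqref{eq:n}.

For the lower bound, take functions $0\le Z,Z'\le c$ on $(0,1]$ with $\|Z-Z'\|_2\le K^{-1/2}$. Replacing $Z'$ by $\min\{Z,Z'\}$, we may assume that $W=Z-Z'\ge0$. Let $N=\lceil10/(1-c)\rceil\le11/(1-c)$. For some $0\le i<N$, the function $B=Z'+iW/N$ satisfies
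\[
\rho(B+W/N)-\rho(B)\ge\big(\rho(Z)-\rho(Z')\big)/N .
\]
Apply Lemma~\ref{lem:hard} with $S\equiv1-c$. Since $SW/10\ge W/N$, we get $\cM_K\ge(\rho(Z)-\rho(Z'))/N$. Taking the supremum over $Z$ and $Z'$ finishes the proof.
\end{proof}

\end{document}
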